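\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\title{The Exact Order of the Painlev\'e Systems for\\ Matrix-Valued Orthogonal Polynomials\\ with a Singularly Perturbed Laguerre Weight}
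\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the $N\times N$ weight $x^\alpha\e^{-x-s/x}x^Bx^{B^*}$. In [Cafasso M., de la Iglesia M.D., \emph{SIGMA} \textbf{14} (2018), 076] two matrices attached to its orthogonal polynomials were shown to satisfy second-order differential and difference systems, whereas for $N=1$ first-order systems, equivalent to Painlev\'e~III, suffice. We reduce these systems and prove, under an explicit non-resonance condition, that no further reduction exists. The exact order is expressed through the Jordan algebra generated by the weight. In particular, under the same condition, the systems close at first order if and only if $B$ is normal.
\end{abstract}

\section{Introduction}

Recursion coefficients of semiclassical orthogonal polynomials have long been known to obey equations of Painlev\'e type \cite{Mag}. For the weight $x^\alpha\e^{-x-s/x}$, Chen and Its \cite{CI} found two quantities $a_n(s)$, $b_n(s)$ that satisfy a first-order system in $s$ and another one in $n$. Eliminating $b_n$ from the former gives Painlev\'e~III.

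Cafasso and de la Iglesia \cite{CdI} multiplied this weight by $x^Bx^{B^*}$, with $B$ a constant $N\times N$ matrix. Their main results \cite[Theorems~4.3 and~4.5]{CdI} are closed systems for the matrix versions of $a_n$, $b_n$, but of \emph{second} order. Non-commutative Toda and discrete Painlev\'e equations have since been derived for several other matrix weights \cite{BFM,BFFM,DMR}. There are also non-commutative Painlev\'e~III systems consisting of two first-order equations \cite{BS,Kaw}, and Adler and Kolesnikov \cite{AK} obtained such systems by restricting a larger one to an invariant submanifold. One could therefore hope that the systems of \cite{CdI} also reduce to first order, at least on the very special solutions that come from orthogonal polynomials. As far as we know, neither such a reduction nor an obstruction to it has been found.

Our purpose is to determine how far these systems can be reduced. They amount to $4N^2$ first-order equations, for unknowns that are complex when $B$ is. We first recast them as systems for four Hermitian matrices lying in the Jordan algebra $\J$ generated by the values of the weight. This leaves $4d$ real unknowns, where $d=\dim\J\le N^2$. A formal monodromy identity imposes $\ell$ relations on them, where $\ell$ is the dimension of an explicit centralizer. Theorem~\ref{thm:order} says that, for non-resonant $\alpha$ and $B$, there are no further relations. The number of unknowns that remain algebraically independent over $\C(n,s)$ is exactly
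\[
 4d-\ell .
\]
This is $4N^2-2N+1$ for generic complex $B$, and $2N^2+N$ for generic real $B$. For $N=1$ it is $3$, which accounts for $a_n$, $b_n$ and the norm. Theorem~\ref{thm:nogo} then answers the question above. Unless $B$ is normal, in which case the weight splits into scalar ones, the pair $(a_n,b_n)$ satisfies no closed first-order algebraic system, and $a_n$ satisfies no closed second-order differential equation. This remains true if the equations may involve individual entries, their conjugates and the norms, and even if they are required only for infinitely many $n$.

The non-resonance condition \eqref{NR} holds for a dense open set of matrices $B$, which contains all nilpotent ones, and for all $\alpha$ outside a discrete set depending on $B$. For resonant parameters we prove the upper bound $4d-\ell$, but we do not determine the order in general. Some condition is needed: for the class considered in \cite[Section~5]{CdI} the order is at most $3$.

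The equations of Section~\ref{sec:systems} are the compatibility conditions of \cite{CdI} in better variables; the main new point is the lower bound. To prove it we use Galois theory of the variational equations along a particular solution, an idea due to Morales-Ruiz, Ramis and Sim\'o \cite{MRS} and applied to irreducibility questions by Casale and Weil \cite{CW}. The role of Jordan structures in matrix integrable equations was recognized by Svinolupov \cite{Svi}.

Section~\ref{sec:systems} derives the Hermitian systems, and Section~\ref{sec:jordan} introduces $d$ and $\ell$. In Section~\ref{sec:formal} we study the limit $s\to\infty$, define the order and bound it from above. The two main theorems are stated and proved in Section~\ref{sec:order}. Section~\ref{sec:special} treats generic matrices and matrices with integer spectrum.

\section{From the Pearson equation to the Hermitian systems}\label{sec:systems}

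Let $\alpha\in\mathbb R$, $B\in\Mat_N(\C)$ and $A:=B+\alpha/2$, where scalars are identified with multiples of the identity $I$. Our weight is
\[
 W(s;x):=\e^{-x-s/x}x^Ax^{A^*},\qquad x>0,\quad s>0 .
\]
It is positive definite, and its moments of every integer order are finite and analytic in $s$. A dot denotes $\partial_s$, and we set
\[
 \theta:=s\partial_s,\qquad LX:=AX+XA^*,\qquad L'X:=A^*X+XA,\qquad \{X,Y,Z\}:=XYZ+ZYX .
\]
Then $W=\e^{-x-s/x}x^LI$, so that
\begin{equation}\label{pearson}
 x\partial_xW=(s/x-x+L)W,\qquad \dot W=-W/x .
\end{equation}
Write $(F,G):=\int_0^\infty FWG^*\,\mathrm dx$. Let $P_n$ and $R_n$ be the monic orthogonal polynomials for $W$ and $xW$, respectively. The matrices
\[
 h_n:=(P_n,P_n),\qquad p_n:=s(x^{-1}P_n,P_n),\qquad k_n:=(xR_n,R_n),\qquad m_n:=(R_n,R_n)
\]
are positive definite. We also set $q_0=r_0=0$ and
\[
 q_n:=-k_{n-1}^{-1},\qquad r_n:=-q_nm_{n-1}q_n,\qquad n\ge1 .
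\]
Up to scalar factors, $p_n$ and $q_n$ are the matrices with the same names in \cite{CdI}.

\begin{Proposition}\label{prop:discrete}
For every $n\ge0$,
\begin{equation}\label{km}
 k_n=(2n+1+L)h_n+p_n+h_nq_nh_n,\qquad m_n=h_n-h_nr_nh_n .
\end{equation}
With these values, the Hermitian matrices $h_n$, $p_n$, $q_n$, $r_n$ satisfy the closed difference system
\begin{equation}\label{discrete}
\begin{aligned}
 h_{n+1}&=(2n+2+L)k_n+sm_n-k_nh_n^{-1}k_n,&\qquad q_{n+1}&=-k_n^{-1},\\
 p_{n+1}&=k_nh_n^{-1}p_nh_n^{-1}k_n-sk_n,& r_{n+1}&=-k_n^{-1}m_nk_n^{-1}.
\end{aligned}
\end{equation}
\end{Proposition}

\begin{proof}
Expanding $xR_n$ in the $P_j$ and $P_n$ in the $R_j$, we obtain from orthogonality
\begin{equation}\label{christoffel}
 xR_n=P_{n+1}+k_nh_n^{-1}P_n,\qquad P_n=R_n-h_nq_nR_{n-1}.
\end{equation}
Hence $(xP_n,P_n)=k_n-h_nq_nh_n$ and $(xR_n,xR_n)=h_{n+1}+k_nh_n^{-1}k_n$. On the other hand, the $x$-derivatives of $xP_nWP_n^*$ and $x^2R_nWR_n^*$ integrate to zero. By \eqref{pearson} this means
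\[
 (xP_n,P_n)=(2n+1+L)h_n+p_n,\qquad (xR_n,xR_n)=(2n+2+L)k_n+sm_n ,
\]
and the formulas for $k_n$ and $h_{n+1}$ follow. The formula for $m_n$ follows from $R_n=P_n+h_nq_nR_{n-1}$ and $(P_n,R_{n-1})=0$. The formula for $p_{n+1}$ follows from $P_{n+1}=xR_n-k_nh_n^{-1}P_n$ and $(R_n,P_n)=h_n$. The other two equations are definitions.
\end{proof}

Multiplying the equation for $h_n$ by $q_n$ on both sides gives
\begin{equation}\label{back}
 h_{n-1}^{-1}=-(2n+L')q_n-q_nh_nq_n-sr_n,\qquad n\ge1 .
\end{equation}

\begin{Proposition}\label{prop:continuous}
For every $n\ge0$, the quadruple $(h_n,p_n,q_n,r_n)$ solves the polynomial system
\begin{equation}\label{continuous}
\begin{aligned}
 \theta h&=-p,&\qquad \theta p&=-sh+(2n+1+L)p+\{p,q,h\},\\
 \theta q&=sr,& \theta r&=q-(2n+1+L')r-\{r,h,q\}.
\end{aligned}
\end{equation}
\end{Proposition}

\begin{proof}
Since $\dot P_n$ and $\dot R_n$ have degree less than $n$, we have $\theta h_n=-p_n$ and $\dot k_n=-m_n$, and therefore $\dot q_n=r_n$. Applying $\theta$ to the first identity in \eqref{km} now gives the equation for $p$. The equation for $r$ is trivial when $n=0$. For $n\ge1$ it is obtained by applying $\theta$ to \eqref{back}, whose left-hand side becomes $h_{n-1}^{-1}p_{n-1}h_{n-1}^{-1}=q_np_nq_n-sq_n$ by \eqref{discrete}.
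\end{proof}

The variables of \cite{CdI} are $\gamma_n:=h_n^{-1}$, $a_n:=s(x^{-1}P_n,P_n)\gamma_n$ and $b_n:=s(x^{-1}P_n,P_{n-1})\gamma_{n-1}$, with $b_0=0$. The next proposition recovers them. It also justifies the inversions of $a_n$, $b_n$ ($n\geq1$) and $P_n(0)$ performed there. Formula \eqref{monodromy} is a form of the formal monodromy identity \cite[Proposition~3.4]{CdI}.

\begin{Proposition}\label{prop:ab}
We have $a_n=p_nh_n^{-1}$, $b_n=p_nq_n$, $P_{n+1}(0)=-k_nh_n^{-1}P_n(0)$, and
\begin{equation}\label{monodromy}
 P_n(0)AP_n(0)^{-1}=A+n+h_nq_n+p_nr_n .
\end{equation}
\end{Proposition}

\begin{proof}
The first formula is immediate. The second and third follow from the first relation in \eqref{christoffel}, by solving it for the polynomial of lower degree and by setting $x=0$. Call $\hat A_n$ the right-hand side of \eqref{monodromy}. Then $\hat A_0=A$, and \eqref{km}, \eqref{discrete} give
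\[
 \hat A_{n+1}k_n=k_nh_n^{-1}\big(k_n-(n+1)h_n-h_nA^*-p_nh_n^{-1}m_n\big)=k_nh_n^{-1}\hat A_nh_n .
\]
So \eqref{monodromy} follows by induction.
\end{proof}

\begin{Remark}
The operator $X\mapsto\{p_n,X,h_n\}$ is positive definite, hence invertible. The equation for $p$ in \eqref{continuous} therefore determines $q_n$ from $h_n$, $\dot h_n$, $\ddot h_n$. Thus the whole system is a single fourth-order equation for the norm $h_n$, regular for all $s>0$.
\end{Remark}

\section{The Jordan algebra of the weight}\label{sec:jordan}

Put $X\circ Y:=\frac12(XY+YX)$. Let $\J$ be the smallest complex subspace of $\Mat_N(\C)$ that contains $I$ and is stable under $\circ$ and under $L$. Set
\[
 d:=\dim\J,\qquad S:=LI=A+A^*,\qquad K:=\tfrac12(A-A^*),\qquad \delta X:=[K,X].
\]
We have $LX=S\circ X+\delta X$ and $L'X=S\circ X-\delta X$, and $\delta$ is a derivation. Hence $\J$ is the unital Jordan algebra generated by the Hermitian matrices $\delta^jS$. It is also generated by
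\[
 \Sigma:=\C[L]I ,
\]
the span of the values of $W$. Indeed, the algebra generated by $\Sigma$ contains $\delta X=LX-S\circ X$ for all $X\in\Sigma$, so it is stable under $\delta$ and under $L$.

The space $\J$ is stable under $L'$, triple products and inverses. As $h_0,p_0\in\J$, the recursion \eqref{discrete} shows that $h_n,p_n,q_n,r_n,k_n\in\J$ for all $n$. From now on $L$ and $L'$ act on $\J$. Since $\J$ is spanned by Hermitian matrices, the form $\langle X,Y\rangle:=\tr XY$ is non-degenerate on it. A prime denotes transposition with respect to this form, in agreement with the notation $L'$.

The next two lemmas are classical (see \cite{FK,Jac}); we include the short proofs.

\begin{Lemma}\label{lem:gen}
Let $\Sigma_0$ and $U$ be subspaces of an associative $\C$-algebra, both containing the unit. If $\{a,U,b\}\subset U$ for all $a,b\in\Sigma_0$, then $U$ contains the Jordan algebra generated by $\Sigma_0$.
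\end{Lemma}

\begin{proof}
Let $T_aX:=a\circ X=\frac12\{a,X,1\}$. One has
\begin{gather*}
 T_{a\circ b}=T_aT_b+T_bT_a-\tfrac12\{a,\cdot\,,b\},\\
 T_{(a\circ b)\circ c}=T_{a\circ b}T_c+T_{b\circ c}T_a+T_{c\circ a}T_b-T_aT_cT_b-T_bT_cT_a .
\end{gather*}
By induction on the degree, $T_w$ preserves $U$ for every Jordan monomial $w$ in elements of $\Sigma_0$. Hence $w=T_w1\in U$.
\end{proof}

The \emph{structure group} $\mathsf S$ consists of the $g\in GL(\J)$ with $g\{X,Y,Z\}=\{gX,g'^{-1}Y,gZ\}$. Its Lie algebra $\fs$ consists of the operators $\Delta$ such that
\begin{equation}\label{str}
 \Delta\{X,Y,Z\}=\{\Delta X,Y,Z\}-\{X,\Delta'Y,Z\}+\{X,Y,\Delta Z\}.
\end{equation}
Direct substitution shows that $\mathsf S$ contains $X\mapsto uXu$ for every invertible $u\in\J$, and that $\fs$ contains $L$ and the operators $D(X,Y):=\{X,Y,\cdot\,\}$. We define
\[
 \fz:=\{\Delta\in\fs:\ [\Delta,L]=0\},\qquad \ell:=\dim\fz .
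\]
Neither $d$ nor $\ell$ depends on $\alpha$.

\begin{Lemma}\label{lem:form}
The operators $D(X,Y)$ span $\fs$. The formula $(\Delta\,|\,D(X,Y)):=\langle\Delta X,Y\rangle$ defines a non-degenerate invariant symmetric form on $\fs$.
\end{Lemma}

\begin{proof}
By \eqref{str} the span $\fs_0$ of the $D(X,Y)$ is an ideal. It is stable under the Hilbert space adjoint, which sends $D(X,Y)$ to $D(Y^*,X^*)$. So any $\Delta$ in the Hilbert--Schmidt complement of $\fs_0$ in $\fs$ commutes with $\fs_0$, and in particular with $T_X=\frac12D(X,I)$. Then $\Delta X=X\circ\Delta I$, so $\Delta\in\fs_0$ and $\Delta=0$.

The form is well defined and symmetric because $\langle D(X,Y)Z,V\rangle=\langle D(Z,V)X,Y\rangle$. It is non-degenerate because $\langle\cdot\,,\cdot\rangle$ is, and it is invariant by \eqref{str}.
\end{proof}

\begin{Proposition}\label{prop:normal}
The map $\fz\to\J$, $\Delta\mapsto\Delta I$, is injective. Thus $\ell\le d$, and equality holds if and only if $B$ is normal.
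\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:form}, every $\Delta\in\fz$ has the form $\Delta X=u\circ X+[v,X]$, where $u=\Delta I$ and $v\in\Mat_N(\C)$. If $u=0$, then $\ker\Delta$ is a unital Jordan subalgebra stable under $L$, so $\Delta=0$.

In general, $\Delta LI=L\Delta I$ reads $\delta u=[v,S]$. Hence $\langle u,\delta S\rangle=-\tr([v,S]S)=0$. If $\ell=d$, then $u$ ranges over all of $\J$, and so $[B,B^*]=\delta S=0$. Conversely, if $B$ is normal, then $\J=\C[S]$ and $T_u\in\fz$ for all $u\in\J$.
\end{proof}

We call $(\alpha,B)$ \emph{non-resonant} if any two eigenvalues $\nu,\tilde\nu$ of $L$ on $\J$, equal or not, satisfy
\begin{equation}\label{NR}
 \nu-\tilde\nu\notin\Z\setminus\{0\},\qquad \nu+\tilde\nu\notin\Z .
\end{equation}
These eigenvalues are among the numbers $\alpha+\lambda_i+\bar\lambda_j$, where the $\lambda_i$ are the eigenvalues of $B$. So the first condition concerns $B$ alone, and the second excludes a discrete set of values of $\alpha$.

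\section{Formal solutions and algebraic relations}\label{sec:formal}

Set $t:=\sqrt s$, $\kappa_n:=\sqrt\pi\,2^{-n}n!$ and $\rho_n:=\kappa_nt^{n+1/2}\e^{-2t}$.

\begin{Lemma}\label{lem:asym}
There are formal Laurent series $\hat h,\hat p,\hat q,\hat r$ in $1/t$, whose coefficients are $\J$-valued polynomials in $n$, such that for each fixed $n\ge0$
\begin{equation}\label{asym}
 \rho_n^{-1}t^{-L}(h_n,p_n)\sim(\hat h,\hat p),\qquad \rho_nt^{L'}(q_n,r_n)\sim(n\hat q,n\hat r),\qquad t\to+\infty .
\end{equation}
Their leading terms are $I$, $tI$, $-\frac12I$, $-\frac1{2t}I$, respectively. The expansions may be differentiated term by term.
\end{Lemma}

\begin{proof}
Substitute $x=t(1+\varepsilon y)$ with $\varepsilon=t^{-1/2}$. Then $h_n=t^{n+1/2}\e^{-2t}t^L\eta_n$, where $\eta_n$ is the squared norm of the $n$th monic polynomial for the weight
\[
 \e^{-y^2/(1+\varepsilon y)}(1+\varepsilon y)^LI\sim\e^{-y^2}\Big(I+\sum_{j\ge1}\varepsilon^jw_j(y)\Big),\qquad y>-1/\varepsilon .
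\]
Here the $w_j$ are matrix polynomials. By Laplace's method the moments may be expanded term by term. As $\eta_n$ is a rational function of the moments, regular at $\varepsilon=0$, it has an expansion that can be computed formally. Only even powers of $\varepsilon$ occur, by the symmetry $(y,\varepsilon)\mapsto(-y,-\varepsilon)$.

In the basis of monic Hermite polynomials, multiplication by $y$ has matrix $\mathsf a+\mathsf b$, where the non-zero entries are $\mathsf a_{n,n+1}=1$ and $\mathsf b_{n,n-1}=n/2$. The formal Gram matrix is
\[
 \Big(1+\sum_{j\geq1}\varepsilon^jw_j(\mathsf a+\mathsf b)\Big)\diag(\kappa_n).
\]
Since $[\mathsf a,\mathsf b]=\frac12$, the monomials $\mathsf b^i\mathsf a^j$ with matrix coefficients span an algebra. Each monomial occupies a single diagonal, and the entries of $\mathsf b^i\mathsf a^i$ are polynomials in $n$. The lower--diagonal--upper factorization of the bracket is computed order by order, by taking products and triangular parts, so it stays in this algebra. The $n$th block of the diagonal factor is $\eta_n/\kappa_n$. This proves the claim for $h_n$.

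The same argument for $xW$ gives $\rho_n^{-1}t^{-L}k_n\sim tI+\cdots$, again with polynomial coefficients. Since $\rho_n/\rho_{n-1}=nt/2$, the claim for $q_n=-k_{n-1}^{-1}$ follows. The claims for $p_n$ and $r_n$ then follow from \eqref{km} and \eqref{back}. Finally, \eqref{continuous} shows that the derivatives of the left-hand sides of \eqref{asym} also have asymptotic Laurent expansions, which justifies termwise differentiation.
\end{proof}

For $n=0$, the system \eqref{continuous} with $q=r=0$ is linear:
\begin{equation}\label{bessel}
 \theta h=-p,\qquad \theta p=-sh+(1+L)p .
\end{equation}
Its formal solutions at infinity are
\[
 h=t^{L+1/2}\big(\e^{-2t}\Phi_1u_1+\e^{2t}\Phi_2u_2\big),\qquad u_1,u_2\in\J,
\]
for certain $\Phi_1,\Phi_2\in1+t^{-1}\C[L][[t^{-1}]]$. We use two standard facts about linear systems over $\C(t)$; see \cite[Chapters~7 and~8]{vdPS}. First, summation in a non-singular direction is a differential isomorphism over $\C(t)$ from the field generated by the formal solutions onto the field generated by their sums. Second, the differential Galois group contains the exponential torus and the Stokes matrices (Ramis, \cite[Theorem~8.10]{vdPS}).

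\begin{Lemma}\label{lem:galois}
Assume \eqref{NR}. The Lie algebra of the Galois group of \eqref{bessel}, acting on $(u_1,u_2)$, contains $\mathfrak{sl}_2\otimes\C[L]$. The same holds for the system satisfied by $t^{-L-1/2}(h,p)$.
\end{Lemma}

\begin{proof}
The solutions of \eqref{bessel} are $t^\nu K_\nu(2t\e^{j\pi i})$, $j\in\Z$, evaluated at $\nu=L+1$ and applied to elements of $\J$. Here $K_\nu$ is the Macdonald function, which is entire in $\nu$ and has asymptotics locally uniform in $\nu$. Let $\mathsf e,\mathsf f,\mathsf h$ be the usual basis of $\mathfrak{sl}_2$, and put $c:=\cos\pi L$. The exponential torus contributes $\mathsf h\otimes1$. By the connection formula
\[
 K_\nu(\zeta\e^{\pi i})+K_\nu(\zeta\e^{-\pi i})=2\cos(\pi\nu)K_\nu(\zeta),
\]
the logarithms of the Stokes matrices are non-zero multiples of $\mathsf e\otimes c$ and $\mathsf f\otimes c$. None of this is affected by the factor $t^{-L-1/2}$. Taking brackets, we obtain $\mathsf e\otimes c\,\C[c^2]$ and $\mathsf f\otimes c\,\C[c^2]$.

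By \eqref{NR}, the function $\cos^2\pi\nu$ separates the eigenvalues of $L$, and neither it nor its derivative vanishes at any of them. Hence $c\,\C[c^2]=\C[L]$, and the lemma follows.
\end{proof}

Let $\cR:=\C(s)[n,h,p,q,r]$ be the ring of polynomials on $\C\times\J^4$ with coefficients in $\C(s)$. The \emph{ideal of relations} is
\[
 \fp:=\big\{f\in\cR:\ f(n,h_n(s),p_n(s),q_n(s),r_n(s))\equiv0\ \text{for all } n\ge0\big\}.
\]
It is stable under the derivation $\theta$ of $\cR$ defined by \eqref{continuous} and $\theta n=0$. Observe also that the transformations
\begin{equation}\label{sym}
 (h,p,q,r)\mapsto(gh,gp,g'^{-1}q,g'^{-1}r),\qquad g=\e^{c_0+c_1L},\quad c_0,c_1\in\C,
\end{equation}
are symmetries of \eqref{discrete} and \eqref{continuous}, since $gX=\e^{c_0}\e^{c_1A}X\e^{c_1A^*}$.

\begin{Proposition}\label{prop:prime}
The ideal $\fp$ is prime, and a relation that holds identically in $s$ for infinitely many $n$ belongs to $\fp$. Under \eqref{NR}, the ideal $\fp$ is invariant under \eqref{sym}.
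\end{Proposition}

\begin{proof}
Consider the formal quadruples
\begin{equation}\label{formal}
 \big(\rho\,t^L\hat h,\ \rho\,t^L\hat p,\ n\rho^{-1}t^{-L'}\hat q,\ n\rho^{-1}t^{-L'}\hat r\big).
\end{equation}
For $\rho=\rho_n$ they satisfy \eqref{discrete}, by Lemma~\ref{lem:asym}. Summation in a direction close to $t>0$ sends the quadruple with $n=0$ to $(h_0,p_0,0,0)$, because a recessive solution of \eqref{bessel} is determined by its expansion. As \eqref{discrete} is rational, summation sends the $n$th quadruple to $(h_n,p_n,q_n,r_n)$. So $f\in\cR$ vanishes on the one if and only if it vanishes on the other.

Now substitute \eqref{formal} in $f$, treating $n$ and $\rho$ as indeterminates. The result lies in the integral domain
\[
 \C[n]((t^{-1}))\big[t^\mu\ (\mu\in\C),\ \log t,\ \rho^{\pm1}\big].
\]
For an integer $n$, it vanishes at $\rho=\rho_n$ exactly when the coefficient of each power of $\rho$ does, because $\e^{-2t}$ is transcendental over the other symbols. These conditions are polynomial in $n$, so they hold identically once they hold for infinitely many $n$. This proves the second assertion. It also exhibits $\fp$ as the kernel of a homomorphism to a domain.

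Under \eqref{NR}, Lemma~\ref{lem:galois} provides, for each $g$ in \eqref{sym}, a Galois automorphism sending $(h_0,p_0)$ to $(gh_0,gp_0)$. By \eqref{discrete} it acts as \eqref{sym} on every $(h_n,p_n,q_n,r_n)$, and it preserves the relations among them.
\end{proof}

Let $\K$ be the fraction field of $\cR/\fp$. Its elements are the rational expressions in $n$, $s$ and the entries of $h_n,p_n,q_n,r_n$, two of them being identified when they agree for all large $n$. We define the \emph{order} of the problem as
\[
 \ord(\alpha,B):=\operatorname{trdeg}_{\C(n,s)}\K .
\]
Equivalently, the Zariski closure $\mathcal X\subset\C^2\times\J^4$ of all the points $(n,s,h_n(s),p_n(s),q_n(s),r_n(s))$ is irreducible of dimension $\ord(\alpha,B)+2$. Let $\mathcal O\subset\fs$ be the orbit of $L$ under conjugation by $\mathsf S$, and put
\[
 \hat L:=L+2n+D(h,q)+D(p,r),\qquad \mathcal Y:=\big\{(n,s,h,p,q,r):\ \hat L\in\overline{\mathcal O}\big\}.
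\]

\begin{Proposition}\label{prop:upper}
For all $\alpha$ and $B$ we have $\mathcal X\subset\mathcal Y$, and $\mathcal Y$ is smooth of codimension $\ell$ at the points $(0,s,h_0(s),p_0(s),0,0)$. In particular, $\ord(\alpha,B)\le4d-\ell$.
\end{Proposition}

\begin{proof}
By \eqref{monodromy}, the value of $\hat L$ on the $n$th quadruple is $gLg^{-1}$, where $gX=P_n(0)XP_n(0)^*$. By Proposition~\ref{prop:ab}, $g$ is a product of maps $X\mapsto uXu$ with $u=k_j$ or $u=h_j^{-1}$. Hence $g\in\mathsf S$ and $\mathcal X\subset\mathcal Y$.

At the indicated points $\hat L=L$. Near $L$, the variety $\overline{\mathcal O}$ is smooth, with tangent space $[\fs,L]=\fz^\perp$ for the form of Lemma~\ref{lem:form}. It remains to check that the map $\hat L$ is transverse to it. Suppose that $\Delta\in\fz$ is orthogonal to $D(h_0(s),Y)+D(p_0(s),Z)$ for all $Y,Z$. Then $(\Delta h_0,\Delta p_0)$ vanishes at $s$. Being a solution of \eqref{bessel}, it vanishes identically. The leading term in \eqref{asym} gives $\Delta I=0$, and so $\Delta=0$ by Proposition~\ref{prop:normal}.
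\end{proof}

\section{The order of the non-commutative Painlev\'e systems}\label{sec:order}

For the lower bound we replace $\mathcal X$ by its normal cone along $n=q=r=0$, and we find many vector fields tangent to that cone.

Use coordinates $(u_1,v_1,u_2,v_2)$ on $\J^4$. To a polynomial $G$ associate the Hamiltonian derivation $\xi_G$, given by $\xi_Gu_j=\partial G/\partial v_j$ and $\xi_Gv_j=-\partial G/\partial u_j$, with gradients taken for $\langle\cdot\,,\cdot\rangle$. Let $\fL$ be the Lie algebra generated, under the Poisson bracket $(G,\tilde G)\mapsto\xi_G\tilde G$, by
\begin{gather*}
 E_+:=\langle u_1,v_2\rangle,\qquad E_-:=\langle u_2,v_1\rangle,\qquad C_f:=\langle f(L)u_1,v_1\rangle-\langle f(L)u_2,v_2\rangle,\\
 H:=\tfrac14\tr\big((u_1v_1)^2+(u_2v_2)^2\big),
\end{gather*}
where $f$ runs over all polynomials in one variable. Finally, let $o:=(I,-I,0,0)\in\J^4$.

\begin{Proposition}\label{prop:cone}
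Assume \eqref{NR}. There is an ideal $\fa\subset\C[n,u_1,v_1,u_2,v_2]$ with the following properties:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] it is homogeneous in $(n,v_1,v_2)$, and its zero set has dimension at most $\ord(\alpha,B)+1$;
\item[\rm(b)] it is stable under $\xi_G$ for every $G\in\fL$;
\item[\rm(c)] it vanishes at the point $(1,o)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mathcal E_0$, $\mathcal E_1$ be the derivations of $\cR$ that generate \eqref{sym} in the directions $c_0$, $c_1$. By Proposition~\ref{prop:prime} they preserve $\fp$, and so does $\vartheta:=\theta-\frac14\mathcal E_0-\frac12\mathcal E_1$. Grade $\cR$ by the degree in $(n,q,r)$. Then $\vartheta=\vartheta_0+\vartheta_1$, where $\vartheta_0$ preserves the degree and $\vartheta_1$ raises it by one. The derivation $\vartheta_0$ equals $\theta$ on $\C(s)[n]$, and
\begin{equation}\label{linear}
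\begin{aligned}
 \vartheta_0h&=-p-\big(\tfrac14+\tfrac12L\big)h,&\qquad \vartheta_0p&=-sh+\big(\tfrac34+\tfrac12L\big)p,\\
 \vartheta_0q&=sr+\big(\tfrac14+\tfrac12L'\big)q,& \vartheta_0r&=q-\big(\tfrac34+\tfrac12L'\big)r .
\end{aligned}
\end{equation}
The derivation $\vartheta_1$ kills $s,n,h,q$, and
\[
 \vartheta_1p=2np+\{p,q,h\},\qquad \vartheta_1r=-2nr-\{r,h,q\}.
\]
Let $\fq$ be the ideal spanned by the lowest-degree parts of the elements of $\fp$. It is stable under $\vartheta_0$ and $\mathcal E_0$. The ring $\cR/\fq$ is the associated graded ring of $\cR/\fp$ for the ideal $(n,q,r)$. By \cite[Exercise~13.8]{Eis}, its dimension is at most $\dim\cR/\fp=\ord(\alpha,B)+1$.

\emph{Construction of $\fa$.} The first line of \eqref{linear} is the second system of Lemma~\ref{lem:galois}, and the second line is its dual. Both can be solved in the differential field $\F:=\C((t^{-1}))((\e^{-2t}))$, whose constants are $\C$. The general solution is
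\begin{equation}\label{change}
\begin{aligned}
 h&\approx\e^{-2t}u_1+\e^{2t}u_2,&\qquad p&\approx t\big(\e^{-2t}u_1-\e^{2t}u_2\big),\\
 q&\approx\tfrac12\big(\e^{2t}v_1+\e^{-2t}v_2\big),& r&\approx\tfrac1{2t}\big(\e^{2t}v_1-\e^{-2t}v_2\big).
\end{aligned}
\end{equation}
The sign $\approx$ means that we omit, in front of each $u_j$ and $v_j$, an operator-valued power series in $1/t$ with constant term $1$. The quantity $\langle h,q\rangle+\langle p,r\rangle$ is constant on solutions and equals $\langle u_1,v_1\rangle+\langle u_2,v_2\rangle$.

Let $\F_0\subset\F$ be the Picard--Vessiot field of \eqref{linear} over $\C(t)$, and view \eqref{change} as a change of variables. Then $\F_0\otimes_{\C(s)}\cR=\F_0[n,u,v]$, and $\vartheta_0$ kills $n,u,v$. A differential ideal of such a ring is generated by its elements with constant coefficients \cite[Lemma~1.23]{vdPS}. Thus $\F_0\otimes_{\C(s)}\fq=\F_0\otimes_\C\fa$ for a unique ideal $\fa$ of $\C[n,u,v]$. This ideal satisfies (a) and is stable under $\mathcal E_0$.

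\emph{Proof of} (b). The Galois group of $\F_0$ preserves $\F_0\otimes\fq$. It acts linearly on $u$ and contragrediently on $v$, so it preserves $\fa$. By Lemma~\ref{lem:galois}, $\fa$ is stable under $\xi_{E_\pm}$ and $\xi_{C_f}$.

To treat $H$, let $\CT\colon\F\to\C$ extract the coefficient of $t^0\e^{0\cdot t}$, so that $\CT\circ\,\theta=0$. Extend it coefficientwise to $\F[n,u,v]$. Take $f_j\in\fa$ homogeneous of degree $j$, and lift it to an element $f_j+f_{j+1}+\cdots$ of $\F\otimes\fp$. Applying $\vartheta$ and using $\vartheta_0f_j=0$, we find
\[
 \vartheta_1f_j+\vartheta_0f_{j+1}\in\F\otimes\fa .
\]
Therefore $\CT(\vartheta_1f_j)\in\fa$. That is, the derivation $\CT\circ\,\vartheta_1$ preserves $\fa$.

We compute this derivation. Up to terms of relative order $1/t$, the formulas \eqref{change} give
\begin{gather*}
 u_{1,2}\approx\tfrac12\e^{\pm2t}(h\pm p/t),\qquad v_{1,2}\approx\e^{\mp2t}(q\pm tr),\\
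 t^{-1}\{p,q,h\}\approx2\big(\e^{-4t}u_1qu_1-\e^{4t}u_2qu_2\big),\qquad t\{r,h,q\}\approx\tfrac12\big(\e^{4t}v_1hv_1-\e^{-4t}v_2hv_2\big).
\end{gather*}
So the coefficients of $\vartheta_1u_j$ and $\vartheta_1v_j$ lie in $\C[[t^{-1}]][\e^{\pm4t}]$, and the omitted terms do not contribute to $\CT$. We obtain
\[
 \CT(\vartheta_1u_j)=nu_j+\tfrac12u_jv_ju_j,\qquad \CT(\vartheta_1v_j)=-nv_j-\tfrac12v_ju_jv_j .
\]
Hence $\CT\circ\,\vartheta_1=n\mathcal E_0+\xi_H$, and $\xi_H$ preserves $\fa$. This proves (b).

\emph{Proof of} (c). Let $f\in\fp$. For each fixed $n$ and $s$, apply the invariance under \eqref{sym} with $g=\rho_n^{-1}t^{-L}$. It shows that $f$ vanishes on the left-hand sides of \eqref{asym}. Hence $f(n,\hat h,\hat p,n\hat q,n\hat r)=0$ for all integers $n\geq0$, and so identically in $n$. Taking the lowest power of $n$, we see that $\fq$ vanishes at $(1,\hat h^0,\hat p^0,\hat q^0,\hat r^0)$, where the superscript means evaluation at $n=0$. Being stable under $\mathcal E_0$, it also vanishes at
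\[
 \big(1,\ \e^{-2t}\hat h^0,\ \e^{-2t}\hat p^0,\ \e^{2t}\hat q^0,\ \e^{2t}\hat r^0\big).
\]
Substituting \eqref{asym} in \eqref{continuous} gives four identities that are polynomial in $n$. Divide the last two by $n$ and set $n=0$ in all of them. The result says that the last four components of the point above solve \eqref{linear}. By their leading terms, they form the solution \eqref{change} with $(u_1,v_1,u_2,v_2)=o$.
\end{proof}

\begin{Proposition}\label{prop:lie}
The differentials at $o$ of the elements of $\fL$ span a space of dimension at least $4d-\ell$.
\end{Proposition}

\begin{proof}
Give a monomial the weight $\deg_{v_2}-\deg_{u_2}$. The generators of $\fL$ are homogeneous for this weight, and the bracket adds weights. Write $O_j$ for terms of degree at least $j$ in $(u_2,v_2)$. The elements of $\fL$ of weight $1$ and $-1$ have the respective forms
\begin{equation}\label{weightone}
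 \langle\phi(u_1,v_1),v_2\rangle+O_3,\qquad \langle u_2,\psi(u_1,v_1)\rangle+O_3 .
\end{equation}
Let $M_+$ and $M_-$ be the spaces of the $\J$-valued polynomials $\phi$ and $\psi$ that occur. From $E_\pm$ we get $u_1\in M_+$ and $v_1\in M_-$.

\emph{Step $1$: $LM_+\subset M_+$ and $L'M_-\subset M_-$.} The function $\langle Lu_1,v_1\rangle+\langle Lu_2,v_2\rangle$ Poisson commutes with all the generators. Subtracting $C_f$ with $f(L)=L$, we see that $\fL$ is stable under bracketing with $\langle Lu_2,v_2\rangle$. This bracket sends $\phi$ to $-L\phi$ and $\psi$ to $L'\psi$.

\emph{Step $2$: for all polynomials $f,g$,}
\begin{equation}\label{triple}
 \{f(L)u_1,M_-,g(L)u_1\}\subset M_+,\qquad \{f(L')v_1,M_+,g(L')v_1\}\subset M_- .
\end{equation}
The form $\omega(X_1,X_2,Y_1,Y_2):=\langle\{X_1,Y_1,X_2\},Y_2\rangle$ is symmetric in $X_1,X_2$ and in $Y_1,Y_2$. For a polynomial $\sigma(\lambda_1,\lambda_2,\mu_1,\mu_2)$, let $\omega_\sigma$ be obtained from $\omega$ by letting $\lambda_i$ act as $L$ on $X_i$ and $\mu_i$ as $L'$ on $Y_i$. Put $G_\sigma:=\omega_\sigma(u_1,u_1,v_2,v_2)$. We have
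\[
 \xi_{E_+}^2H=\tr(u_1v_2)^2=\tfrac12G_1 ,
\]
and $\xi_{C_f}$ multiplies $\sigma$ by $f(\lambda_1)+f(\lambda_2)+f(\mu_1)+f(\mu_2)$. So $G_\sigma\in\fL$ whenever $\sigma$ is symmetric in its four variables.

The bracket of such a $G_\sigma$ with the second element in \eqref{weightone} is $2\omega_\sigma(u_1,u_1,\psi,v_2)+O_3$. By Step~1, applied before and after this bracket, $\omega_{\sigma\mu_1^i\mu_2^j}(u_1,u_1,\psi,v_2)$ is also the leading term of an element of weight $1$. The products $\sigma\mu_1^i\mu_2^j$ span all polynomials symmetric in $\lambda_1,\lambda_2$. This gives the first inclusion in \eqref{triple}. The second is proved in the same way, starting from $\xi_{E_-}^2H=\tr(u_2v_1)^2$.

\emph{Step $3$: the values at $o$.} Taking $f=g=1$ in \eqref{triple}, we see that $M_+$ and $M_-$ have the same space $U$ of values at $o$. It contains $I$, and $\{\Sigma,U,\Sigma\}\subset U$. By Lemma~\ref{lem:gen}, $U=\J$.

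\emph{Step $4$: the common kernel.} Let $w$ be a tangent vector at $o$ that annihilates $\fL$. By \eqref{weightone} and Step~3, its components along $u_2$ and $v_2$ vanish. The bracket of the two elements in \eqref{weightone} is $\langle\phi,\psi\rangle+O_2$. Therefore
\[
 \langle\partial_w\phi,\psi(o)\rangle+\langle\phi(o),\partial_w\psi\rangle=0,\qquad \phi\in M_+,\quad\psi\in M_- .
\]
By Step~3 there is a well-defined operator $\Delta$ on $\J$, depending linearly on $w$, with
\[
 \partial_w\phi=\Delta\phi(o),\qquad \partial_w\psi=-\Delta'\psi(o).
\]
Taking $\phi=u_1$ and $\psi=v_1$ shows that $\Delta$ determines $w$. By Step~1, $\Delta$ commutes with $L$. It now suffices to prove that $\Delta\in\fs$, for then the common kernel embeds in $\fz$.

Differentiating the first inclusion in \eqref{triple} along $w$ gives \eqref{str} for $X,Z\in\Sigma$ and $Y\in\J$. The same then holds for $\Delta_0:=\Delta-T_{\Delta I}$, because $T_{\Delta I}\in\fs$. Since $\Delta_0I=0$, the case $X=Z=I$ gives $\Delta_0'=-\Delta_0$. Consequently the graph
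\[
 \Gamma:=\{Y+\epsilon\Delta_0Y:\ Y\in\J\}\subset\Mat_N\big(\C[\epsilon]/(\epsilon^2)\big)
\]
is stable under $\{a,\cdot\,,b\}$ for all $a,b$ in $\Sigma_0:=\{X+\epsilon\Delta_0X:X\in\Sigma\}$. By Lemma~\ref{lem:gen}, $\Gamma$ contains the Jordan algebra generated by $\Sigma_0$. That algebra maps onto $\J$ when $\epsilon$ is set to zero, so it equals $\Gamma$. Thus $\Gamma$ is closed under $\circ$, which means that $\Delta_0$ is a derivation of $\J$. A skew derivation satisfies \eqref{str}, so $\Delta_0\in\fs$ and $\Delta\in\fs$.
\end{proof}

We can now prove the two main results.

\begin{Theorem}\label{thm:order}
If $(\alpha,B)$ is non-resonant, then
\[
 \ord(\alpha,B)=4d-\ell ,
\]
and $\mathcal X$ is the irreducible component of $\mathcal Y$ through the points $(0,s,h_0(s),p_0(s),0,0)$. Hence any polynomial relation among $n,s,h_n,p_n,q_n,r_n$ that holds identically in $s$ for infinitely many $n$ vanishes on this whole component.
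\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:cone}, the zero set of $\fa$ contains $(1,o)$. It is preserved by the local flows of the $\xi_G$, $G\in\fL$, and by the scaling of $(n,v_1,v_2)$. By Proposition~\ref{prop:lie}, the $\xi_G$ span at least $4d-\ell$ directions at $(1,o)$. They all fix $n$, while the scaling moves it. Composing these flows, we obtain an immersed polydisc of dimension $4d-\ell+1$ inside the zero set. So $\ord(\alpha,B)\ge4d-\ell$. Proposition~\ref{prop:upper} gives the opposite inequality and identifies $\mathcal X$. The last assertion follows from Proposition~\ref{prop:prime}.
\end{proof}

Let $\K_0\subset\K$ be the field generated by $n$, $s$ and the entries of $\gamma_n$, $a_n$, $b_n$. By Proposition~\ref{prop:ab}, it is also generated by $n$, $s$ and the entries of $h_n$, $p_n$, $q_n$. It therefore contains the entries of $a_n^*$, $b_n^*$, $\dot a_n$ and $b_{n+1}$.

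\begin{Theorem}\label{thm:nogo}
Let $(\alpha,B)$ be non-resonant. The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $B$ is normal;
\item[\rm(ii)] the entries of $\dot b_n$ are algebraic over $\K_0$;
\item[\rm(iii)] the entries of $a_{n+1}$ are algebraic over $\K_0$;
\item[\rm(iv)] the entries of $\ddot a_n$ are algebraic over $\K_0$.
\end{enumerate}
In particular, if $B$ is not normal, then $(a_n,b_n)$ satisfies no closed first-order differential or difference system, and $a_n$ no closed second-order differential equation, whose right-hand side is algebraic in $n$, $s$ and the entries of the unknowns.
\end{Theorem}

\begin{proof}
Modulo matrices with entries in $\K_0$, the systems \eqref{discrete} and \eqref{continuous} give
\[
 \dot b_n\equiv p_nr_n,\qquad a_{n+1}^{-1}p_{n+1}=h_{n+1}\equiv-sh_nr_nh_n,\qquad s\,\ddot a_nh_n\equiv\{p_n,r_n,h_n\},
\]
and $p_{n+1}$ has entries in $\K_0$. Each right-hand side is an invertible linear function of $r_n$, since $h_n$ and $p_n$ are positive definite. So adjoining to $\K_0$ the entries of any one of $\dot b_n$, $a_{n+1}$, $\ddot a_n$ produces $\K$. Each of (ii)--(iv) therefore says that $\K$ is algebraic over $\K_0$.

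If $B$ is not normal, then Theorem~\ref{thm:order} and Proposition~\ref{prop:normal} give
\[
 \operatorname{trdeg}_{\K_0}\K\ge(4d-\ell)-3d=d-\ell\ge1 .
\]
If $B$ is normal, then $P_n(0)\in\C[S]$ commutes with $A$. So \eqref{monodromy} gives $r_n=-p_n^{-1}(n+h_nq_n)$, and $\K=\K_0$.
\end{proof}

\begin{Remark}
The proof explains the name ``order''. Suppose that $\gamma_n$, $a_n$, $b_n$ are algebraic functions of $n$, $s$ and finitely many scalar unknowns, and that these unknowns satisfy a closed first-order algebraic system in $s$ or in $n$. Then $\dot b_n$ or $a_{n+1}$, and hence all of $\K$, is algebraic over them. In the non-resonant case there are thus at least $4d-\ell$ unknowns. The restrictions of \eqref{discrete} and \eqref{continuous} to $\mathcal X$ attain this bound.
\end{Remark}

\begin{Remark}
For normal $B$, substituting $r_n=-p_n^{-1}(n+h_nq_n)$ in \eqref{continuous} gives
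\[
 \theta a_n=2b_n+(2n+1+S+a_n)a_n-s,\qquad \theta b_n=2a_n^{-1}(b_n^2-sb_n)+(2n+1+S)b_n-ns .
\]
This is the system of \cite{CI} with $S$ in place of $\alpha$.
\end{Remark}

\section{The order in special situations}\label{sec:special}

\begin{Proposition}\label{prop:generic}
For generic complex $B$ one has $d=N^2$ and $\ell=2N-1$. For generic real $B$ one has $d=N(N+1)/2$ and $\ell=N$. For non-resonant parameters the order is therefore $4N^2-2N+1$ and $2N^2+N$, respectively.
\end{Proposition}

\begin{proof}
Generically, $A$ and $S$ have simple spectrum. After a unitary conjugation (orthogonal in the real case) $S$ is diagonal, and generically $K_{ij}\ne0$ for $i\ne j$. Then $\J$ contains the matrix units $E_{ii}$. For $i\neq j$ it also contains
\begin{gather*}
 X_{ij}:=\{E_{ii},\delta E_{jj},E_{jj}\}=K_{ij}E_{ij}+\bar K_{ij}E_{ji},\\
 \{E_{ii},\delta X_{ij},E_{jj}\}=(K_{ii}-K_{jj})\big(K_{ij}E_{ij}-\bar K_{ij}E_{ji}\big).
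\end{gather*}
In the real case $\J$ is therefore the space of all symmetric matrices. By Lemma~\ref{lem:form}, $\fs$ consists of the maps $X\mapsto UX+XU^{\mathsf T}$, and such a map commutes with $L$ exactly when $[U,A]=0$.

In the complex case the $K_{ii}$ are generically distinct, so $\J=\Mat_N(\C)$. Now $\fs$ consists of the maps $X\mapsto UX+XV$, with $(U,V)$ defined up to multiples of $(I,-I)$. Such a map commutes with $L$ exactly when $[U,A]=[V,A^*]=0$. In both cases the value of $\ell$ follows.
\end{proof}

The simplest non-normal example is $B=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, for which
\[
 W(s;x)=x^\alpha\e^{-x-s/x}\begin{pmatrix}1+\log^2x&\log x\\ \log x&1\end{pmatrix}.
\]
Here $d=3$ and $\ell=2$, so the order is $10$ whenever $2\alpha\notin\Z$.

At the other extreme are the diagonalizable matrices with integer eigenvalues. They include the matrices of Dur\'an and Gr\"unbaum \cite{DG} studied in \cite[Section~5]{CdI}. For them $x^B$ is a Laurent polynomial, so $W$ is a matrix Christoffel transform of the scalar weight, in the sense of \cite{AAGMM}.

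\begin{Proposition}\label{prop:integer}
Let $\alpha>0$, and let $B$ be diagonalizable with integer eigenvalues. For all large $n$, the entries of $h_n,p_n,q_n,r_n$ are fixed rational functions of $n$, $s$ and the scalar quantities $\gamma_n$, $a_n$, $b_n$ of the weight $x^\alpha\e^{-x-s/x}$. In particular, $\ord(\alpha,B)\le3$.
\end{Proposition}

\begin{proof}
Let $Y(z)$ be the unique solution of the Riemann--Hilbert problem of \cite[Proposition~2.1]{CdI}. It has jump $\left(\begin{smallmatrix}I&W\\0&I\end{smallmatrix}\right)$ on $(0,\infty)$, it is bounded at $0$, and $Yz^{-n\sigma_3}\to I$ at infinity, where $\sigma_3=\diag(I,-I)$. Let $y(z)$ be the solution for $B=0$, whose four blocks are scalar. Put $G(z):=\diag(z^B,z^{-B^*})$, and let $M$ bound the moduli of the eigenvalues of $B$.

The functions $YG$ and $y$ have the same jump. So $\Pi:=YGy^{-1}$ is a Laurent polynomial with exponents in $[-M,M]$. By uniqueness of $Y$, it is the only such Laurent polynomial for which $\Pi yG^{-1}$ has the required behaviour at $0$ and $\infty$. This is a finite linear system for $\Pi$, of size independent of $n$.

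The system involves finitely many coefficients of the expansions of $yz^{-n\sigma_3}$ at infinity and of $y$ at zero. At zero we may first multiply $y$ on the right by $y_{11}(0)^{-\sigma_3}$, which commutes with $G$; the leading coefficient then depends only on $s$ and the scalar $p_n$, $q_n$ \cite[Corollary~2.4]{CdI}. The scalar Lax equation in $z$ \cite[Theorem~2.5]{CdI} has leading terms with distinct eigenvalues at both singular points. It therefore determines the remaining coefficients recursively, as polynomials in $n$, $s^{\pm1}$ and the scalar $h_n,p_n,q_n,r_n$. By Cramer's rule and Proposition~\ref{prop:prime}, the coefficients of $\Pi$ belong to the field $\K$ of the scalar weight. By \eqref{monodromy}, that field is generated by $n,s,\gamma_n,a_n,b_n$.

Finally, the coefficient of $1/z$ in $Yz^{-n\sigma_3}$ gives the matrices $h_n$ and $h_{n-1}^{-1}$, while $Y(0)\sigma_3Y(0)^{-1}$ gives $p_n$ and $p_nq_n$ \cite[Section~2]{CdI}. The matrix $r_n$ is then given by \eqref{back}.
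\end{proof}

If such a $B$ is not normal, then $4d-\ell>3d\geq3$. So the first condition in \eqref{NR} cannot be omitted from Theorem~\ref{thm:order}. We do not know whether the second one can.

\end{document}
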